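# Functional central limit theorems for persistent Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the persistent Betti function of a large random sample, centred and scaled, converges in the uniform norm to a continuous Gaussian process. The result covers Čech and Vietoris–Rips filtrations in every dimension and degree, across all percolation thresholds and without truncating large features. It requires a mild non-flatness condition on the sampling density. We remove this condition for planar Čech filtrations. For Betti curves we give a necessary and sufficient condition for removing it, and verify that condition. Simultaneous bootstrap confidence bands follow. The method uses moment bounds on increments, as does the approach of Dobler and Titman to non-Markov multi-state processes.

## 1. The problem and the results

Fix $d\ge2$, a degree $q\ge0$, a coefficient field and $T>0$. For a finite nonempty $\sigma\subset\mathbb R^d$, let $\kappa(\sigma)$ be the radius of its smallest enclosing ball (Čech) or half its diameter (Rips). For finite $X\subset\mathbb R^d$ put $\mathcal K_r(X)=\{\sigma\subset X:\kappa(\sigma)\le r\}$. The persistent Betti function is
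$$\beta_t(X)=\operatorname{rank}\big(H_q(\mathcal K_r(X))\to H_q(\mathcal K_s(X))\big),\qquad t=(r,s)\in\triangle:=\{0\le r\le s\le T\}.$$
Its restriction to the diagonal is the *Betti curve*.

Throughout, $f$ and $f_n$ are probability densities on $\mathbb R^d$ such that, for some $M<\infty$ and $a\in(0,1]$,
$$\|f\|_\infty,\|f_n\|_\infty\le M,\qquad \|f(\cdot+h)-f\|_1\le M|h|^a,\qquad \|f_n-f\|_1\le Mn^{-a}.\tag{A}$$
The main case is $f_n=f$; varying $f_n$ serves the bootstrap. Every bounded density of bounded variation is allowed.

For each $n$, let $Y_1,Y_2,\dots$ be independent, with $n^{-1/d}Y_i$ having density $f_n$. Write $\mathcal Y_j=\{Y_1,\dots,Y_j\}$, and let $N$ be an independent Poisson variable with mean $n$. Define
$$\mathbb B_n(t)=\frac{\beta_t(\mathcal Y_n)-E\beta_t(\mathcal Y_n)}{\sqrt n},\qquad \tilde{\mathbb B}_n(t)=\frac{\beta_t(\mathcal Y_N)-E\beta_t(\mathcal Y_N)}{\sqrt n}.$$
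For $f_n=f=1_{[0,1]^d}$, the set $\mathcal Y_N$ is a unit-rate Poisson process in a cube of volume $n$.

We say that **the FCLT holds for $f$ on $S\subset\triangle$** if, for every sequence $(f_n)$ satisfying (A), both processes converge weakly in $\ell^\infty(S)$. The limits must be centred Gaussian processes with uniformly continuous paths, and their laws must not depend on the choice of $(f_n)$. Outer expectations are used where necessary [20].

### Previous results

Central limit theorems at a fixed parameter are due to Yogeshwaran, Subag and Adler [21] and to Hiraoka, Shirai and Trinh [6]. Trinh [19] and recently Tada [17] extended them. Owada and Thomas [15] proved finite-dimensional convergence of Betti curves for small radii, and Krebs and Polonik [9] proved it on all of $\triangle$. Roycraft, Krebs and Polonik [16] proved finite-dimensional consistency of the smoothed bootstrap.

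The known functional theorems avoid long-range dependence:

- Biscio, Chenavier, Hirsch and Svane [3] treat a broad class of planar point processes, but count only features of bounded diameter.
- Krebs and Hirsch [8] treat windows that grow in one direction only, so that there is no percolation.
- Thomas and Owada [18] and Krebs, Roycraft and Polonik [10] treat the Euler characteristic, which is a sum of local terms.

To my knowledge, tightness of the untruncated process in full-dimensional windows has remained open. According to [16], "Essential to a process-level result concerning the persistent Betti numbers would be a convenient tail bound for the radius of stabilization, which is yet unavailable."

### New results

Let $\xi$ have density $f$. Call $f$ *non-flat* if there are $C_0,\alpha>0$ such that
$$P\big(\lambda\le f(\xi)\le(1+\delta)\lambda\big)\le C_0\delta^\alpha\qquad\text{for all }\lambda,\delta>0.\tag{N}$$
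All finite Gaussian mixtures satisfy (A) and (N). So do restrictions of Morse functions, or of nonconstant real-analytic functions, to a convex body (Section 8).

**Theorem 1 (persistent Betti functions).**

(a) If $f$ is non-flat, the FCLT holds on all of $\triangle$, for every $d$ and $q$ and both filtrations.

(b) For the Čech filtration with $d=2$, the FCLT holds on all of $\triangle$ for every $f$.

(c) For every $f,d,q$ and both filtrations, the FCLT holds on compact sets $S\subset\triangle$ for which $\triangle\setminus S$ has arbitrarily small area.

Write $\eta_\rho$ for a Poisson process of intensity $\rho$, and let
$$b_q(r)=\lim_{L\to\infty}L^{-d}E\beta_{(r,r)}(\eta_1\cap[0,L)^d).$$

**Theorem 2 (Betti curves).**

(a) $E\sup_{r\le T}|\mathbb B_n(r,r)|\le C(d,q,T,M)$ for all $n$.

(b) The FCLT holds on the diagonal for every $f$ and $T$ if and only if $b_q$ is differentiable on $(0,\infty)$.

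(c) This is the case if $q=0$. For the Čech filtration it is also the case if $q=d-1$ or $d\le3$.

(d) Given the strong stabilization theorem of Krebs and Polonik [9], it is the case for all $d$, all $q\le d-1$ and both filtrations, over $\mathbb F_2$.

**Corollary 3 (bootstrap).** Suppose the FCLT holds for $f$ on $S$. Let $\mathbb B_n$ be built from $n$ observations with density $f$, and let $\mathbb B$ be its limit. Let $\hat f_n$ be a density estimator that satisfies the bounds on $f_n$ in (A) with probability tending to one. Let $\mathbb B_n^*$ be the process built from $n$ draws from $\hat f_n$, centred at its conditional mean.

Then the conditional law of $\mathbb B_n^*$ converges in probability to the law of $\mathbb B$, in the bounded Lipschitz metric on $\ell^\infty(S)$. If $\mathbb B\not\equiv0$ and $\hat c$ is the conditional $u$-quantile of $\sup_S|\mathbb B_n^*|$, where $0<u<1$, then the band $\beta_t\pm\sqrt n\,\hat c$ covers $E\beta_t$ for all $t\in S$ with probability tending to $u$.

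**Scope.** I do not prove the two-parameter FCLT on the whole of $\triangle$ for flat densities beyond Theorem 1(b) and the one-parameter case $q=0$. Theorem 2(d) uses the result of [9] as published, and I have not re-derived that result. No other proof below uses it. Differentiability of $b_q$ is not a formality, since its analogue fails for Linial–Meshulam complexes [12].

### The method

Dobler and Titman [5] study averages of step processes that can enter and leave a set of states repeatedly, with no Markov or martingale structure. Their idea is that tightness, for both the estimator and its bootstrap, follows from moment bounds that record only how often one individual switches state in a short time interval.

The analogues here of the "individuals" are the leave-one-out costs of the sample points, viewed as step processes in $t$. The two hypotheses of [5], independence and bounded switching hazards, are then unavailable. Lemmas 5 and 10 replace independence. Lemmas 6 and 7 replace the hazard bounds: the average cost is the derivative of a convex function of the intensity, and this forces it to concentrate. In Theorem 1(a), averaging over the values of $f$ smooths out any phase transition, so no stabilization estimate is needed.

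## 2. A monotone decomposition

We order the quadrant $[0,\infty)^2$ coordinatewise and write $|t|$ for the maximum norm. Constants $C$ do not depend on $n$, on the sample size $j\le2n$, or on $t\in[0,T]^2$. In $L^p$ bounds they may depend on $p$. Since $T$ is arbitrary, the estimates of Sections 2 and 3 hold on every bounded set of parameters. For $x\notin X$ write $D_xF(X)=F(X\cup\{x\})-F(X)$.

The *nullity* of a finite indexed family of vectors is its cardinality minus its rank. For any $t=(r,s)\in[0,\infty)^2$ define three functionals:

- $F^1_t(X)$ is the nullity of the boundaries of the $q$-simplices of $\mathcal K_r(X)$, with $\partial_0=0$.
- $F^2_t(X)$ is the nullity of the boundaries of the $(q+1)$-simplices of $\mathcal K_s(X)$.
- $F^3_t(X)$ is the nullity of the family consisting of the $q$-simplices of $\mathcal K_r(X)$ and the boundaries of the $(q+1)$-simplices of $\mathcal K_s(X)$.

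Thus $F^1$ is the dimension of the space of $q$-cycles of $\mathcal K_r$. The difference $F^3-F^2$ is the dimension of the space of $q$-chains of $\mathcal K_r$ that bound in $\mathcal K_s$. Hence, for $r\le s$,
$$\beta_t=F^1_t+F^2_t-F^3_t.\tag{1}$$

From now on $F$ denotes any one of the three functionals. It is translation invariant and nondecreasing in $t$, and $F_{vt}(vX)=F_t(X)$ for $v>0$. Partition $\mathbb R^d$ into the grid of cubes $Q$ of side $\ell\ge1$, and put $F^{[\ell]}(X)=\sum_QF(X\cap Q)$.

**Lemma 4.** The cost $D_xF_t(X)$ is nondecreasing in both $X$ and $t$, and
$$0\le D_xF_t(X)\le(1+|X\cap B(x,2|t|)|)^{q+1}.$$
Moreover, $F_t-F_t^{[\ell]}$ is nonnegative and at most the number of simplices in the defining family whose vertices do not all lie in one cube.

*Proof.* Write $\nu$ for nullity. If $A$ and $E$ are disjoint index sets, then $\nu(A\cup E)-\nu(A)$ is the nullity of $E$ modulo the span of $A$. It is therefore nondecreasing in $A$ and in $E$, and lies in $[0,|E|]$. For the first claim, let $E$ be the simplices containing $x$ and $A$ the others. If $x$ has $k$ neighbours within distance $2|t|$, then $|E|\le\binom kq+\binom k{q+1}\le(1+k)^{q+1}$.

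Vectors coming from different cubes have disjoint supports, so their nullities add. Taking $E$ to be the remaining simplices gives the second claim. ∎

Monotonicity in $X$ is also the basis of the stabilization arguments in [6, 21]. Lemma 4 gives $F(X)\le|X|^{q+2}$. Define the individual costs and their average by
$$h_{j,i}(t)=F_t(\mathcal Y_j)-F_t(\mathcal Y_j\setminus\{Y_i\}),\qquad G_j(t)=\frac1j\sum_{i\le j}h_{j,i}(t).$$
Each $Y_i$ has density at most $M/n$. Binomial moment bounds therefore give, for all $j$ and $t\in[0,T]^2$,
$$0\le h_{j,i}(t)\le U_{j,i}:=|\mathcal Y_j\cap B(Y_i,2T)|^{q+1},\qquad \|U_{j,i}\|_p\le C(1+j/n)^{q+1}.\tag{2}$$
Likewise, $D_xF_t(\eta_\rho)$ has uniformly bounded moments when $\|\rho\|_\infty$ is bounded.

We use the following $L^p$ form of the Efron–Stein inequality (compare [4]).

**Lemma 5.** Let $p\ge2$, let $H\in L^p$ be a function of finitely many independent variables, and let $H^{(i)}\in L^p$ not depend on the $i$-th of them. Then
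$$\|H-EH\|_p\le C\Big\|\sum_i(H-H^{(i)})^2\Big\|_{p/2}^{1/2}.$$

*Proof.* Let $E_i$ condition on the first $i$ variables, and put $\Delta_i=H-H^{(i)}$. The martingale differences of $H$ equal $(E_i-E_{i-1})\Delta_i$, so their squares are at most $2E_i\Delta_i^2+2E_{i-1}\Delta_i^2$. Apply Burkholder's inequality. Then apply the dual Doob inequality $\|\sum E_iV_i\|_{p/2}\le\frac p2\|\sum V_i\|_{p/2}$, valid for $V_i\ge0$ and any filtration. ∎

Put
$$m_j(t)=EF_t(\mathcal Y_j),\qquad Z_j(t)=n^{-1/2}\big(F_t(\mathcal Y_j)-m_j(t)\big).$$
By Lemma 5 and (2), $\|Z_j(t)\|_p\le C$ for $j\le2n$.

We also use three standard facts about Poisson processes [11]. They are the Mecke formula, the Poincaré inequality $\operatorname{Var}H(\eta_\rho)\le\int E(D_xH(\eta_\rho))^2\rho(x)\,dx$, and the perturbation formula
$$EH(\eta_{\rho'})-EH(\eta_\rho)=\int_0^1\!\!\int ED_xH(\eta_{(1-u)\rho+u\rho'})\,(\rho'-\rho)(x)\,dx\,du.\tag{3}$$
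Here $\rho,\rho'$ are integrable and $|H(X)|$ is bounded by a polynomial in $|X|$.

## 3. Concentration of the average cost

### The limiting cost

Let $\bar\rho$ be obtained by averaging $\rho$ over each cube of side $\ell$. A simplex with vertices in two cubes has a vertex within $2T$ of a cube boundary. So Lemma 4 and the Mecke formula give, for bounded integrable $\rho$,
$$0\le EF_t(\eta_\rho)-EF^{[\ell]}_t(\eta_\rho)\le C\big(\ell^{-1}\|\rho\|_1+\|\rho-\bar\rho\|_1\big).\tag{4}$$

Put $\phi_\ell(\lambda,t)=\ell^{-d}EF_t(\eta_\lambda\cap[0,\ell)^d)$. By (3) and Lemma 4, this is a nondecreasing convex function of $\lambda$ that vanishes at $0$. It is locally Lipschitz in $\lambda$, uniformly in $\ell$, and its increments in $\lambda$ are nondecreasing in $t$.

Apply (4) to $\rho=\lambda1_{[0,L)^d}$ with $L\ge\ell$ and $\lambda$ bounded. The incomplete cubes have total volume $O(\ell L^{d-1})$, so $|\phi_L-\phi_\ell|\le C\lambda(1/\ell+\ell/L)$. Hence $\phi=\lim_L\phi_L$ exists, has the properties just listed, and satisfies
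$$|\phi(\lambda,t)-\phi_\ell(\lambda,t)|\le C\lambda/\ell.\tag{5}$$

Let $g(t)$ be the left derivative of $\phi(\cdot,t)$ at $1$. It is nonnegative, Borel, locally bounded and nondecreasing in $t$. Scaling gives $\phi(\lambda,vt)=v^{-d}\phi(v^d\lambda,t)$, so the left derivative at $\lambda$ is $g(\lambda^{1/d}t)$. Define
$$\Gamma(t)=E\,g\big(f(\xi)^{1/d}t\big),\qquad \Psi(u,t)=\int\phi(uf(x),t)\,dx=\int_0^u\Gamma(v^{1/d}t)\,dv.$$
Superscripts $1,2,3$ refer to the three functionals. The key quantity is the *radial modulus*
$$\omega_t(\delta)=\sum_{k=1}^3\big[\Gamma^k((1+\delta)t)-\Gamma^k((1-\delta)t)\big],\qquad0<\delta\le\tfrac12.$$

Set $\rho_n(y)=f_n(n^{-1/d}y)$, so that $\mathcal Y_N$ has the law of $\eta_{\rho_n}$. Also set
$$\tau=\frac a{4d},\qquad\varepsilon=n^{-\tau},\qquad J_n=\{j:|j-n|\le n^{2/3}\}.$$

**Lemma 6.** For $0\le u\le2$, $j\le2n$ and $t,t'$ in a bounded set:

(i) Both $n^{-1}EF_t(\eta_{u\rho_n})$ and $n^{-1}EF_t^{[\ell]}(\eta_{u\rho_n})$ are within $C(\ell^{-1}+(\ell n^{-1/d})^a)$ of $\Psi(u,t)$.

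(ii) $|m_j(t)-n\Psi(j/n,t)|\le Cn\varepsilon^2$.

(iii) $|m_j(t)-m_j(t')|\le Cn|t-t'|$.

(iv) $|\Gamma(t')-\Gamma(t)|\le\omega_t(\delta)+C|t-t'|/\delta$.

*Proof.* (i) By (A),
$$\|\rho_n-\bar\rho_n\|_1+\|\bar\rho_n-f(n^{-1/d}\cdot)\|_1\le Cn(\ell n^{-1/d})^a.\tag{6}$$
Use (4) to replace $F$ by $F^{[\ell]}$, and (3) to replace $\rho_n$ by $\bar\rho_n$. The resulting expectation is $\int\phi_\ell(u\bar\rho_n(y),t)\,dy$. Now apply (5), the Lipschitz property of $\phi$, and (6).

(ii) By (2), $0\le m_k-m_{k-1}\le C(1+k/n)^{q+1}$ for all $k$. Replacing $j$ by a Poisson number of points with mean $j$ therefore changes the mean by at most $C\sqrt n\le Cn\varepsilon^2$. Apply (i) with $u=j/n$ and $\ell=n^{1/(2d)}$.

(iii) Adding a simplex changes a nullity by at most one. For $k\ge1$, scaling shows that $\{y\in(\mathbb R^d)^k:\kappa(\{0,y_1,\dots,y_k\})\le r\}$ has volume $c_kr^{dk}$. So the expected number of $k$-simplices with $\kappa\in(r,r']$ is at most $j^{k+1}(M/n)^kc_k(r'^{dk}-r^{dk})\le Cn(r'-r)$.

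(iv) By (ii) and (iii), $\Psi(u,\cdot)$ is Lipschitz, uniformly in $u\le2$. By monotonicity of $\Gamma$,
$$\delta\,\Gamma(t')\le\Psi(1+\delta,t')-\Psi(1,t')\le\delta\,\Gamma((1+\delta)t)+C|t-t'|.$$
Using $[1-\delta,1]$ instead gives $\delta\Gamma(t')\ge\delta\Gamma((1-\delta)t)-C|t-t'|$. ∎

### The switching estimate

The next lemma is a version of a principle familiar from statistical mechanics: if a random convex function concentrates, so does its derivative.

**Lemma 7.** For large $n$, $j\in J_n$ and $t\in[0,T]^2$, there is a random variable $R\ge0$, with $\|R\|_p\le C\varepsilon$ for every $p$, such that
$$\Gamma((1-2\varepsilon)t)-R\le G_j(t)\le\Gamma((1+2\varepsilon)t)+R.$$

*Proof.* Let $\mathcal G_i$ be generated by the unordered set $\mathcal Y_i$ and by $Y_{i+1},Y_{i+2},\dots$. These $\sigma$-fields decrease with $i$. The variable $h_{i,i}=F(\mathcal Y_i)-F(\mathcal Y_{i-1})$ is $\mathcal G_{i-1}$-measurable, and exchangeability gives $E[h_{i,i}\mid\mathcal G_i]=G_i$. Thus the $h_{i,i}-G_i$ are reverse martingale differences. Burkholder's inequality and (2) give
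$$\Big\|F_t(\mathcal Y_{j''})-F_t(\mathcal Y_{j'})-\sum_{j'<i\le j''}G_i(t)\Big\|_p\le C\sqrt{j''-j'},\qquad j'\le j''\le2n.\tag{7}$$

Let $k=\lceil\varepsilon n\rceil$, so that $(j\pm k)/n\in[1-2\varepsilon,1+2\varepsilon]$. By Lemma 4, $iG_i$ is nondecreasing in $i$. Consequently
$$\frac{j-k}{j}\cdot\frac1k\sum_{j-k<i\le j}G_i\ \le\ G_j\ \le\ \frac{j+k}{j}\cdot\frac1k\sum_{j<i\le j+k}G_i.$$
Combine (7), the bound $\|Z_i(t)\|_p\le C$ and Lemma 6(ii). Up to an $L^p$ error $C(\sqrt n+n\varepsilon^2)/k\le C\varepsilon$, the average on the right equals
$$\frac nk\Big[\Psi\Big(\frac{j+k}n,t\Big)-\Psi\Big(\frac jn,t\Big)\Big]\le\Gamma((1+2\varepsilon)t).$$
In the same way, the average on the left is at least $\Gamma((1-2\varepsilon)t)$, up to such an error. Finally, $(j\pm k)/j=1+O(\varepsilon)$ and $\Gamma$ is locally bounded. ∎

## 4. Reduction to equicontinuity

**Proposition 8.** Let $S\subset\triangle$ satisfy $\sup_{t\in S}\omega_t(\delta)\to0$ as $\delta\to0$. Suppose that, for each of the three functionals,
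$$\lim_{\delta\to0}\limsup_{n\to\infty}\max_{j\in J_n}E\sup_{t,t'\in S,\ |t-t'|\le\delta}|Z_j(t)-Z_j(t')|=0.\tag{8}$$
Then the FCLT holds on $S$.

*Proof.* Write $\tilde Z(t)=n^{-1/2}(F_t(\mathcal Y_N)-EF_t(\mathcal Y_N))$.

*Step 1: approximation by independent blocks* (compare [19]). Fix $t\in S$, and let $Y$ be an independent copy of $Y_1$. Put $\Delta=D_YF_t(\mathcal Y_N)-D_YF^{[\ell]}_t(\mathcal Y_N)$. By Lemma 4, $\Delta\ge0$ and $E\Delta^3\le C$.

By (3), the two functions of $u$ in Lemma 6(i) are convex, and $E\Delta$ is the difference of their derivatives at $u=1$. Bound the first derivative by a forward difference quotient and the second by a backward one. This gives
$$\limsup_nE\Delta\le\omega_t(\delta)+\frac C{\ell\delta}.$$
With $\delta=\ell^{-1/2}$, the right side tends to zero as $\ell\to\infty$. The Poincaré inequality and $E\Delta^2\le(E\Delta\,E\Delta^3)^{1/2}$ now give
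$$\lim_{\ell\to\infty}\limsup_n n^{-1}\operatorname{Var}\big(F_t(\mathcal Y_N)-F_t^{[\ell]}(\mathcal Y_N)\big)=0.\tag{9}$$

*Step 2: finite-dimensional limits for Poisson input.* Let $H$ be a finite linear combination of the $F^k_t$ with $t\in S$. For fixed $\ell$, the variables $H(\mathcal Y_N\cap Q)$ are independent. Since $|H(X)|\le C|X|^{q+2}$, their fourth moments sum to at most $C_\ell n$.

By (3), $\operatorname{Var}H(\eta_\rho\cap Q)$ is Lipschitz in $\rho\in L^1(Q)$ on $\{0\le\rho\le M\}$. Put $c_\ell(\lambda)=\ell^{-d}\operatorname{Var}H(\eta_\lambda\cap Q)$. Then (6) gives
$$n^{-1}\operatorname{Var}H^{[\ell]}(\mathcal Y_N)\to\sigma_\ell^2:=\int c_\ell(f(x))\,dx.$$
By Lyapunov's theorem, the centred block sum divided by $\sqrt n$ converges to $\mathcal N(0,\sigma_\ell^2)$. By (9), $\sigma_\ell$ is a Cauchy sequence, with limit $\sigma$ say, and $n^{-1/2}(H(\mathcal Y_N)-EH(\mathcal Y_N))$ converges to $\mathcal N(0,\sigma^2)$. The limit does not depend on $(f_n)$.

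*Step 3: passing between the two inputs.* By Lemma 7,
$$e_n:=\sup_{t\in S}\max_{j\in J_n}E|G_j(t)-\Gamma(t)|\to0.$$
Since $m_j-m_{j-1}=EG_j$, this and (7) give, for $j\in J_n$ and $t\in S$,
$$|m_j(t)-m_n(t)-(j-n)\Gamma(t)|\le e_n|j-n|,$$
$$E|Z_j(t)-Z_n(t)|\le n^{-1/2}\big(2e_n|j-n|+C|j-n|^{1/2}\big).$$
The event $N\notin J_n$ has probability at most $2e^{-cn^{1/3}}$. Its contribution to expectations is negligible, because $F(\mathcal Y_j)\le j^{q+2}$. With $\zeta_n=(N-n)/\sqrt n$ we obtain, in probability,
$$\sup_S|\tilde Z-Z_N-\zeta_n\Gamma|\to0,\qquad Z_N(t)-Z_n(t)\to0\quad(t\in S).\tag{10}$$

Now $\zeta_n$ is independent of $Z_n$ and asymptotically standard normal. Dividing characteristic functions shows that the finite-dimensional laws of $Z_n$, jointly for the three functionals, have centred Gaussian limits.

By (8), $Z_n$ is asymptotically equicontinuous. Conditioning on $N$ shows that $Z_N$ is too. By Lemma 6(iv), $\Gamma$ is uniformly continuous on $S$, so (10) gives the same property for $\tilde Z$. The conclusion follows from (1) and [20, Theorems 1.5.4 and 1.5.7]. ∎

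## 5. Two-parameter tightness

**Proposition 9.** If $\sup_{t\in S}\omega_t(\delta)\le C\delta^\alpha$ for some $\alpha\in(0,1]$, then the FCLT holds on $S$.

*Proof.* We verify (8). Let $j\in J_n$ and $u,v\in[0,T]^2$. Put $\Delta_i=h_{j,i}(u\vee v)-h_{j,i}(u\wedge v)$, so that $|h_{j,i}(u)-h_{j,i}(v)|\le\Delta_i\le U_{j,i}$. Lemma 5, the inequality $\sum\Delta_i^2\le(\sum\Delta_i)^{1/2}(\sum U_{j,i}^3)^{1/2}$ and (2) give
$$\|Z_j(u)-Z_j(v)\|_p\le C\,\|G_j(u\vee v)-G_j(u\wedge v)\|_p^{1/4}.\tag{11}$$
Thus increments are controlled by the average amount of switching.

By Lemma 6(iv), $|\Gamma(t')-\Gamma(t)|\le C|t'-t|^{\alpha/2}$ for $t\in S$ and $t'\in[0,2T]^2$. Let $k\le k_n:=\lceil\log_2n\rceil$, so that $\varepsilon\le C2^{-\tau k}$. If $u$ and $v$ lie within $2T2^{-k}$ of a common point of $S$, then Lemma 7 and (11) give
$$\|Z_j(u)-Z_j(v)\|_p\le C(2^{-k}+\varepsilon)^{\alpha/8}\le C2^{-k\tau\alpha/8}.$$
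Let $\Omega_k$ be the maximum of $|Z_j(u)-Z_j(v)|$ over such pairs in the grid $T2^{-k}\mathbb Z^2\cap[0,T]^2$. There are at most $C4^k$ pairs. Taking $p=32/(\tau\alpha)$ yields
$$E\Omega_k\le C4^{k/p}2^{-k\tau\alpha/8}=C2^{-k\tau\alpha/16}.$$

For $t\in S$, let $t_-\le t\le t_+$ be its lower and upper roundings to the grid of level $k_n$. Monotonicity of $F$ and Lemma 6(iii) give
$$|Z_j(t)-Z_j(t_-)|\le|Z_j(t_+)-Z_j(t_-)|+\frac{m_j(t_+)-m_j(t_-)}{\sqrt n}\le\Omega_{k_n}+\frac C{\sqrt n}.$$
Chaining through the lower roundings at levels $k_0,\dots,k_n$, we obtain
$$E\sup_{t,t'\in S,\ |t-t'|\le T2^{-k_0}}|Z_j(t)-Z_j(t')|\le4\sum_{k=k_0}^{k_n}E\Omega_k+\frac C{\sqrt n}\le C2^{-k_0\tau\alpha/16}+\frac C{\sqrt n}.$$
This proves (8). ∎

**Proof of Theorem 1(a).** We may assume $\alpha\le1$ in (N). Fix $t\in\triangle$. The function $v\mapsto g(vt)$ is nondecreasing and left-continuous. Its Stieltjes measure $\mu_t$ on $(0,2M^{1/d})$ has mass at most $C$, uniformly in $t$. By Fubini's theorem,
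$$\Gamma((1+\delta)t)-\Gamma((1-\delta)t)=\int P\big((1-\delta)f(\xi)^{1/d}\le v<(1+\delta)f(\xi)^{1/d}\big)\,\mu_t(dv).$$
The event forces $f(\xi)\in[\lambda,(1+C\delta)\lambda]$, where $\lambda=(v/(1+\delta))^d$. So (N) gives $\omega_t(\delta)\le C\delta^\alpha$ on $\triangle$, and Proposition 9 applies. ∎

**Proof of Theorem 1(c).** Let
$$S_k=\{t\in\triangle:\omega_t(\delta)\le k\delta\text{ for all }\delta\le1/2\}.$$
This set is Borel, since by monotonicity it suffices to test rational $\delta$. Proposition 9 applies to each $S_k$.

The $S_k$ increase, and their union contains every $t$ for which $v\mapsto(\Gamma^1+\Gamma^2+\Gamma^3)(vt)$ has a finite derivative at $v=1$. A monotone function is differentiable almost everywhere. So the union has full measure on each ray, and hence in $\triangle$. Choose $k$ large, and take a compact subset of $S_k$ of nearly the same area. ∎

## 6. Betti curves

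In this section we write $r$ for the diagonal point $(r,r)$. With one parameter, continuity of $\Gamma$ suffices without any rate. The reason is that we can reduce to the situation of [5], a sum of independent step processes. The following lemma adapts the proof of the dimension-free Pisier inequality of Ivanisvili, van Handel and Volberg [7].

For a finite partition $\mathcal I$ of $[0,T]$ into closed intervals with disjoint interiors, put
$$\|x\|_{\mathcal I}=\max_{I\in\mathcal I}\sup_{r\in I}|x(r)-x(\min I)|.$$

**Lemma 10.** Let $\chi_i$ be independent Bernoulli$(\theta)$ variables, independent of the sample, and put $w_i=(\chi_i-\theta)/\sqrt{\theta(1-\theta)}$. Then
$$E\|F(\mathcal Y_j)-m_j\|_{\mathcal I}\le\int_0^1E\Big\|\sum_{i\le j}w_ih_{j,i}\Big\|_{\mathcal I}\frac{d\theta}{\sqrt{\theta(1-\theta)}}.$$

*Proof.* Let $W_i=Y_i$ if $\chi_i=1$, and let $W_i$ be a fresh independent copy of $Y_i$ otherwise. Put $\mathcal W=\{W_1,\dots,W_j\}$ and $\mathbf Y=(Y_1,\dots,Y_j)$. Then $E[F(\mathcal W)\mid\mathbf Y]$ is a polynomial in $\theta$. It equals $m_j$ at $\theta=0$ and $F(\mathcal Y_j)$ at $\theta=1$. Its derivative is
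$$\sum_iE\Big[\frac{\chi_i-\theta}{\theta(1-\theta)}F(\mathcal W)\Bigm|\mathbf Y\Big]=\sum_iE\Big[\frac{\chi_i-\theta}{\theta(1-\theta)}\big(F(\mathcal W)-F(\mathcal W\setminus\{W_i\})\big)\Bigm|\mathbf Y\Big].$$
The equality holds because $\mathcal W\setminus\{W_i\}$ is independent of $\chi_i$ given $\mathbf Y$. Integrate over $\theta$ and apply Jensen's inequality. Unconditionally, $(W_i)$ has the law of $(Y_i)$ and is independent of $(\chi_i)$. ∎

**Proof of Theorem 2(a).** Write $x(I)$ for the increment of a function $x$ over $I$, and put $\Lambda_I=\sum_iw_i^2h_{j,i}(I)^2$. By symmetrization, at the cost of a factor $2$ we may replace $\sum w_ih_{j,i}$ by $\Sigma=\sum\pm w_ih_{j,i}$, with independent fair signs.

Condition on everything except the signs. For $r\in I$, put $\Lambda(r)=\sum_iw_i^2(h_{j,i}(r)-h_{j,i}(\min I))^2$. Since the $h_{j,i}$ are nondecreasing, for $r\le r'$ in $I$,
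$$E\big(\Sigma(r')-\Sigma(r)\big)^4\le3\big(\Lambda(r')-\Lambda(r)\big)^2.$$
There are finitely many jump times. Billingsley's maximal inequality [2, Theorem 10.2] turns this moment bound into
$$P\big(\sup_{r\in I}|\Sigma(r)-\Sigma(\min I)|\ge x\big)\le C\Lambda_I^2/x^4.$$
Summing over $I$, integrating the tail and applying Lemma 10, we get
$$E\|Z_j\|_{\mathcal I}\le\frac C{\sqrt n}\int_0^1E\Big(\sum_I\Lambda_I^2\Big)^{1/4}\frac{d\theta}{\sqrt{\theta(1-\theta)}}.\tag{12}$$
For every $\theta$ and $j\le2n$,
$$E\Big(\sum_I\Lambda_I^2\Big)^{1/4}\le\Big(E\sum_iw_i^2U_{j,i}^2\Big)^{1/2}\le C\sqrt n.\tag{13}$$
Since $Z_n(0)=0$, the trivial partition gives part (a). ∎

**Proof of Theorem 2(b).** Put $g^\beta=g^1+g^2-g^3$. Integrating the left derivative of $\phi$ and changing variables gives
$$r^db_q(r)=d\int_0^rg^\beta(v)\,v^{d-1}\,dv.$$
On the diagonal, $F^3$ is the number of $(q+1)$-simplices, so $g^3(r)=cr^{d(q+1)}$ by the Mecke formula. Both $g^1$ and $g^2$ are nondecreasing. Hence the following are equivalent at any $r>0$:

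- $b_q$ is differentiable;
- $g^\beta$ is continuous along the diagonal;
- all three $g^k$ are continuous along the diagonal.

*Sufficiency.* If $b_q$ is differentiable, then $r\mapsto\Gamma(r)$ is continuous for $r>0$ by dominated convergence. It is continuous at $0$ by Lemma 6(iv). Thus $\sup_{r\le T}\omega_r(\delta)\to0$.

For $\theta\in[\theta_0,1-\theta_0]$ we have $w_i^2\le1/\theta_0$. Therefore
$$\sum_I\Lambda_I^2\le\max_I\Lambda_I\sum_I\Lambda_I\le\theta_0^{-2}\Big(j\max_IG_j(I)\Big)^{1/2}\Big(\sum_iU_{j,i}^3\Big)^{1/2}\sum_iU_{j,i}^2.$$
By Lemma 7, $E\max_IG_j(I)\to\max_I\Gamma(I)$ uniformly in $j\in J_n$. In (12), use Hölder's inequality for these $\theta$, and use (13) for the remaining $\theta$. This gives
$$\limsup_n\max_{j\in J_n}E\|Z_j\|_{\mathcal I}\le C\theta_0^{1/2}+C\theta_0^{-1/2}\big(\max_I\Gamma(I)\big)^{1/8}.$$
The right side is arbitrarily small if we first choose $\theta_0$ small and then $\mathcal I$ fine. If $|r-r'|$ is at most the shortest interval length, then $|Z_j(r)-Z_j(r')|\le3\|Z_j\|_{\mathcal I}$. So (8) holds, and Proposition 8 applies.

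*Necessity.* Take $f_n=f=1_{[0,1]^d}$, so that $\Gamma=g$. By the Mecke formula, $E[\tilde Z(r)\zeta_n]$ is the derivative at $u=1$ of the convex function $n^{-1}EF_r(\eta_{u\rho_n})$. By Lemma 6(i), it converges to $g(r)$ at every continuity point.

Suppose that $\tilde{\mathbb B}_n$ converges to a continuous process $\tilde{\mathbb B}$. The second moments of $\tilde{\mathbb B}_n(r)$ are uniformly bounded by the Poincaré inequality, and $\|\zeta_n\|_3\le C$. Hölder's inequality and uniform integrability give
$$|g^\beta(r')-g^\beta(r)|\le C\|\tilde{\mathbb B}(r')-\tilde{\mathbb B}(r)\|_{3/2}$$
at continuity points $r,r'$. The right side tends to zero as $r$ and $r'$ approach a common point. So $g^\beta$ has no jump. ∎

## 7. Flat densities

Let $B_R$ be the closed ball of radius $R$ about $0$. Let $\pi_t(R)$ be the probability that $D_0\beta_t((\eta_1\cap B_R)\cup A)$ is not the same for all finite $A\subset\mathbb R^d\setminus B_R$.

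**Lemma 11.** For $t\in\triangle$, $R\ge1$ and $|v-1|\le1/2$,
$$|g^\beta(vt)-g^\beta(t)|\le C\big(\pi_t(R)+R^d|v-1|\big)^{1/2}.$$
In particular, $b_q$ is differentiable at $r>0$ if $\pi_{(r,r)}(R)\to0$ as $R\to\infty$.

*Proof.* Put $e=ED_0\beta_t(\eta_1\cap B_R)$, and let $\lambda\le2^d$. We can couple $\eta_\lambda$ and $\eta_1$ to agree on $B(x,R)$ except with probability $CR^d|\lambda-1|$. If $B(x,R)\subset[0,L)^d$, Cauchy–Schwarz then gives
$$\big|ED_x\beta_t(\eta_\lambda\cap[0,L)^d)-e\big|\le C\big(\pi_t(R)+R^d|\lambda-1|\big)^{1/2}.$$
Average over $x$. By (3), the derivative $\partial_\lambda(\phi^1_L+\phi^2_L-\phi^3_L)$ satisfies the same bound, with an additional error $CR/L$. Average this over $[\lambda',\lambda]$, let $L\to\infty$, and then let $\lambda'\uparrow\lambda$. The bound follows for $|g^\beta(\lambda^{1/d}t)-e|$. Apply it with $\lambda=v^d$ and with $\lambda=1$. ∎

**Proof of Theorem 2(d).** Krebs and Polonik [9] state the following for both filtrations, over $\mathbb F_2$, for all $0\le q\le d-1$ and all $r\le s$. There is an almost surely finite random radius $R_0$ such that $D_0\beta_{(r,s)}((\eta_1\cap B_{R_0})\cup A)$ is the same for all finite $A$ outside $B_{R_0}$. Hence $\pi_t(R)\le P(R_0>R)\to0$, and Lemma 11 applies. ∎

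For the remaining proofs, let $O_r(X)=\bigcup_{x\in X}B(x,r)$ and $V_r(X)=\mathbb R^d\setminus O_r(X)$. In degree $0$, for either filtration, $\beta_{(r,s)}$ is the number of components of $O_s$. For the Čech filtration, the functorial nerve theorem and Alexander duality give $\beta=0$ in degrees $q\ge d$, and
$$\beta_{(r,s)}+1=\#\{\text{components of }V_r\text{ that meet }V_s\}\qquad(q=d-1).\tag{14}$$

**Proof of Theorem 2(c).** Fix $r>0$. Let $W$ be $O_r$ when $q=0$, and $V_r$ when $q=d-1$. By Meester and Roy [13], $W(\eta_1)$ almost surely has at most one unbounded component. The Mecke formula and stationarity give the same for $W(\eta_1\cup\{0\})$.

We use the standard deduction of stabilization from uniqueness (compare [21]). Adding the origin does not affect the components that miss $B_{r+1}$. So the add-one cost is the change in the number of components that meet $B_{r+1}$.

Let $X$ be $\eta_1$ or $\eta_1\cup\{0\}$. The set $W(X)\cap B_{r+1}$ is semialgebraic, so it has finitely many connected pieces. For all large $R$, the ball $B_{R-r-1}$ contains every bounded component of $W(X)$ that meets $B_{r+1}$. It also contains paths in $W(X)$ joining all the pieces that belong to the unbounded component. The number of components meeting $B_{r+1}$ is then unaffected by changes to $X$ outside $B_R$. Thus $\pi_{(r,r)}(R)\to0$, and Lemma 11 settles $q=0$ and $q=d-1$.

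Only $d=3$, $q=1$ remains. On the diagonal, $F^1$ in degree $1$ equals $F^2$ in degree $0$, and $F^2$ in degree $1$ equals $F^1$ in degree $2$. Their functions $g$ are continuous by the cases just proved and the equivalences in Section 6. So $b_1$ is differentiable. ∎

**Proof of Theorem 1(b).** Degree $0$ follows from Theorem 2, since $\beta_{(r,s)}=\beta_{(s,s)}$ there. Degrees $q\ge2$ are trivial. Let $q=1$. We claim that, for some $c>0$,
$$\sup_{t\in\triangle}\pi_t(R)\le CR^{-c}.\tag{15}$$

Fix $t=(r,s)$. Call a Jordan curve around the origin *good* if it lies in $O_r(\eta_1)$, or if it lies in $V_r(\eta_1)$ and meets $V_T(\eta_1)$.

Suppose that a good curve lies in $B_{R-T}\setminus B_T$. Consider the count (14) for $(\eta_1\cap B_R)\cup A$, with and without the origin. If the curve is vacant, its component is counted exactly once in both cases. Every other component lies inside or outside the curve. The outside contribution does not depend on the origin, and the inside contribution does not depend on $A$. So the add-one cost does not depend on $A$.

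Good curves in the annuli $[-2L,2L]^2\setminus(-L,L)^2$, for $L=4^kL_0$ with $L_0>T$, occur independently. It therefore suffices to show that, for large $L$, such an annulus contains a good curve with probability bounded below, uniformly in $r$ and $L$.

We use the box-crossing theorem [1, Theorem 1.1(ii)]. At the critical radius $r_c$, the probability of an occupied crossing of a large rectangle of any fixed aspect ratio is bounded away from $0$ and $1$. By planar duality, the Harris–FKG inequality [14] and monotonicity in $r$, there is $c_0>0$ with the following property. With probability at least $c_0$, the annulus contains an occupied circuit if $r\ge r_c$, and a vacant circuit if $r\le r_c$. Only the second case needs more work.

Tile the plane by squares of side $2T$. Colour them periodically with nine colours, so that the $3\times3$ blocks centred on squares of one colour are disjoint. Any circuit in the annulus meets at least $L/T$ squares. So there is a deterministic colour such that, with probability at least $c_0/9$, some vacant circuit meets at least $L/(9T)$ squares of that colour.

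Consider the $O(L^2)$ blocks of that colour whose central squares meet the annulus. Independently for each block, delete all its Poisson points with probability $1/L$. Call the resulting law $P'$. Vacant circuits remain vacant, and the central square of an emptied block lies in $V_T$. Hence
$$P'(\text{the annulus contains a good curve})\ge\frac{c_0}9\big(1-e^{-1/(9T)}\big).$$
The density $dP'/dP$ is a product of independent factors $1+L^{-1}(e^{36T^2}1_{\{\text{block empty}\}}-1)$. Each has second moment $1+L^{-2}(e^{36T^2}-1)$, so $E(dP'/dP)^2\le C$. By Cauchy–Schwarz, every event $\mathcal E$ satisfies $P(\mathcal E)\ge P'(\mathcal E)^2/C$. This gives the required lower bound and proves (15).

Now take $R=|v-1|^{-1/(2+c)}$ in Lemma 11. For some $\alpha\in(0,1)$ we get $|g^\beta(vt)-g^\beta(t)|\le C|v-1|^\alpha$ on $\triangle$.

On the diagonal $g^3$ is a polynomial, so $g^1+g^2$ satisfies the same estimate there. By monotonicity, so do $g^1$ and $g^2$ separately. Each of these depends on only one coordinate, so the estimate holds for them on all of $\triangle$. It therefore also holds for $g^3=g^1+g^2-g^\beta$.

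Since $T$ was arbitrary, we may apply these estimates at $f(\xi)^{1/2}t$ and take expectations. This gives $\sup_\triangle\omega_t(\delta)\le C\delta^\alpha$, and Proposition 9 completes the proof. ∎

## 8. The bootstrap and examples

**Proof of Corollary 3.** The FCLT holds along every sequence $(f_n)$ satisfying (A), with the same limit. Hence the bounded Lipschitz distance to that limit tends to zero uniformly over admissible $f_n$; otherwise one could select a violating sequence. Condition on the data and take $f_n=\hat f_n$. This proves the first assertion.

The norm of a nonzero centred Gaussian element of a separable Banach space has a continuous distribution function. So the distribution function of $\sup_S|\mathbb B_n|$ converges uniformly to that of $\sup_S|\mathbb B|$. The conditional distribution function of $\sup_S|\mathbb B_n^*|$ does the same in probability. The coverage statement follows. ∎

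For example, suppose $f$ has compact support. Let $\hat f_n$ be a kernel estimator with a bounded, compactly supported probability kernel and bandwidth $n^{-c}$, where $0<c<1/d$. The usual bias and variance bounds give $E\|\hat f_n-f\|_1\le C(n^{-ca}+n^{-(1-cd)/2})$. A Chernoff bound on the counts in cubes of side $n^{-c}$ gives $\|\hat f_n\|_\infty\le C$ with probability tending to one. The corollary therefore applies after decreasing $a$ and increasing $M$.

**Examples of non-flat densities.** Let $f=\psi1_D$, where $D$ is a convex body and $\psi$ is smooth near $D$. Suppose that at each point of $D$ some derivative of $\psi$ of order at least one is nonzero. This includes Morse functions and nonconstant real-analytic functions.

Cover $D$ by finitely many balls, on each of which some directional derivative $\partial_e^k\psi$ is bounded away from zero. Apply the one-dimensional van der Corput sublevel estimate on lines parallel to $e$. Within that ball, $\{|\psi-\lambda|\le\delta\}$ has volume at most $C\delta^{1/k}$, uniformly in $\lambda$. This gives (N).

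For a finite Gaussian mixture, the same argument applies inside a large ball. Outside it, the radial derivative of $\log f$ is at most $-1$. There each ray meets $\{\lambda\le f\le(1+\delta)\lambda\}$ in length at most $\delta$. Since $|x|^{d-1}f(x)$ is bounded, (N) follows. All these densities are bounded and of bounded variation, so they satisfy (A).
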